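\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Localization of arbitrary one-dimensional quantum walks in polynomial fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We place a finite-range quantum walk on $\Z$, with any number of internal states, in the local field $e^{i\tau f(x)}$, where $f$ is a nonconstant polynomial or a power. We assume only that the probability of crossing a bond in one step is bounded away from one. No periodicity, ergodicity or smallness is required. We show that for almost every $\tau$ the walk has pure point spectrum and is dynamically localized. The localization is exponential when $f$ is superlinear, and faster than every power when $f$ is linear. For split-step walks with arbitrary coins, and a much larger class of monotone fields, we find the exact decay rate of all eigenfunctions.
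\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A periodic quantum walk on $\Z$ typically spreads ballistically, while independent random phases bring it to a halt \cite{HJS,JM}. Between these extremes lie local fields that contain no disorder. They occur in the Blatter--Browne model of Zener tunneling \cite{BB,BHJ} and in electric quantum walks \cite{Ce}. We study models of the form
\begin{equation}\label{model}
U_\tau=e^{i\tau f(X)}U ,
\end{equation}
where $U$ is a walk, $X$ is the position operator, $f$ is the profile of the field and $\tau\in\R$ is its strength.

Abdul-Rahman and Stolz \cite{AS} asked how far such a field can suppress transport. For the translation invariant split-step walk with transmission parameter $t$, with $f(x)=x$ and $\tau=2\pi/n$, they bounded the velocity by $(4t)^n$. The velocity has since been computed exactly \cite{ACSW,ACS}. These periodic fields slow the walker without stopping it. Cedzich and Werner \cite{CW} proved Anderson localization for almost every $\tau$, again for linear $f$ and one constant $2\times2$ coin. Related results cover quasi-periodic and skew-shift CMV matrices \cite{WD,Kr} and, very recently, scalar Schr\"odinger operators with quadratic phases at all couplings \cite{SW,Q}. These results all concern $2\times2$ transfer matrices generated by a dynamical system. For walks with more channels, the localization results known to us require random coefficients \cite{KB}.

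Here we ask whether any of this structure is needed. Theorem~\ref{thm:main} shows that it is not. The walk $U$ can be any finite-range unitary that reflects a little at every bond, and $f$ can be any nonconstant polynomial. Almost every value of the single number $\tau$ then produces dynamical localization. Theorem~\ref{thm:rate} treats the five-diagonal matrices of \cite{BB,BHJ,AS} with arbitrary coins. It shows that every eigenfunction decays like the product of the transmission parameters.

With several channels, the subharmonicity argument of Herman \cite{He} controls only the sum of the Lyapunov exponents, and for arbitrary $U$ these exponents need not exist. Our substitute is a finite-volume bound on the transmission, Proposition~\ref{prop:cond}. A velocity that persists over many time scales must be carried by almost perfectly open channels. This is a quantitative relative of the reflectionlessness theorems of Kotani and Remling \cite{Ko,Re}. Such channels are then excluded by Jensen's inequality in $\tau$, taken along a direction adapted to the cut, in the spirit of Helson and Lowdenslager \cite{HL}. The remaining steps adapt known ideas: uniform upper bounds on determinants \cite{Ji}, an Erd\H os--Tur\'an type estimate \cite{ET}, and the elimination of double resonances \cite{DK,BG}. Expansions of traces in closed paths, and the variation of eigenvalues with the field strength, are also used in \cite{SW} and \cite{Q}, respectively.

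Section~\ref{sec:setup} describes the model. Section~\ref{sec:main} states the results and reduces Theorem~\ref{thm:main} to two propositions. Section~\ref{sec:cond} proves the transmission bound, and Section~\ref{sec:wall} uses it to build opaque walls. Section~\ref{sec:rate} proves Theorem~\ref{thm:rate}. The appendices contain the determinant and resonance estimates.

\section{General setup}\label{sec:setup}

Let $\mathcal H=\ell^2(\Z;\C^w)$ and $(X\psi)(x)=x\psi(x)$. A \emph{walk of range $R$} is a unitary $U$ whose $w\times w$ blocks satisfy $U(x,y)=0$ for $|x-y|>R$. We write $\one_I$ for the projection onto the sites in $I$, and $P_c=\one_{(c,\infty)}$ for $c\in\Z$. Our assumption on the walk is
\begin{equation}\label{refl}
\kappa:=\sup_{c\in\Z}\|[P_c,U]\|<1 .
\end{equation}
Equivalently, a state on one side of a bond crosses it in one step with probability at most $\kappa^2$. Some remarks are in order.

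\begin{itemize}
\item Let $w=1$ and let $C_j\in U(2)$ act on $\operatorname{span}\{\delta_j,\delta_{j+1}\}$. The \emph{split-step walk} with coins $C_j$ is
\begin{equation}\label{split}
U=VW,\qquad V=\bigoplus_{j\text{ odd}}C_j,\qquad W=\bigoplus_{j\text{ even}}C_j .
\end{equation}
Here $\|[P_j,U]\|=t_j:=|\langle\delta_{j+1},C_j\delta_j\rangle|$. The walk of \cite{AS} has $t_j=t$, so \eqref{refl} holds for all $t<1$. For coins in $U(2w)$, as in the scattering zippers of \cite{MS}, \eqref{refl} says that the transmission blocks of the coins have norm at most $\kappa$.
\item Consider a shift-coin walk with $w$ right movers and $w$ left movers in the field $\tau f$. Its square preserves the parity of the position. Labelling amplitudes by bonds turns each of the two parts into a zipper in the field $\tau(f(x)+f(x+1))$. Thus Theorem~\ref{thm:main} covers these walks too, provided the transmission blocks of the coins have norm bounded away from one.
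\item Condition \eqref{refl} cannot be dropped. The direct sum of a left shift and a right shift has $\kappa=1$ and is ballistic in every field.
\end{itemize}

Put $\nabla f(x)=f(x+1)-f(x)$. We say that $f:\Z\to\R$ has \emph{order} $\nu\ge1$ if the following holds far out on each half-line:
\begin{itemize}
\item $\nabla f$ has constant sign and $|\nabla f(x)|\asymp|x|^{\nu-1}$;
\item if $\nu>1$, then also $\nabla^2f$ has constant sign and $|\nabla^2f(x)|\asymp|x|^{\nu-2}$.
\end{itemize}
Examples are polynomials of degree $\nu$ and the powers $|x|^\nu$.

More generally, $f$ is \emph{admissible} if, far out on each half-line, it is monotone with $|\nabla f(x)|\ge c|x|^{b-1}$ for some $c>0$ and $b\in(0,1]$, and if there is an integer $\Gamma\ge2$ such that, for large $n$,
\begin{equation}\label{Gamma}
|f(x)|\ge1+\max_{|y|\le n}|f(y)|\qquad\text{whenever }|x|\ge\Gamma n .
\end{equation}
Fields of order $\nu$ are admissible. So are $|x|^b$, $2^{|x|}$ and the $|x|$-th prime.

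For a finite interval $I$ we define, on the range of $\one_I$,
\[
U_I=\one_IU_\tau\one_I,\qquad A_I(\zeta)=\det(1-\zeta U_I),\qquad G_I(\zeta)=(1-\zeta U_I)^{-1}.
\]
For $|\zeta|=1$, we call $I$ \emph{$(\zeta,d)$-resonant} if $1-\zeta U_I$ has a singular value at most $d$. If a sequence $\psi$ solves $\zeta U_\tau\psi=\psi$ and $G_I(\zeta)$ exists, then
\begin{equation}\label{poisson}
\one_I\psi=\zeta\, G_I(\zeta)\,\one_IU_\tau\one_{I^c}\psi .
\end{equation}

We write $\langle\cdot\rangle$ for the mean over $|\zeta|=1$. Since $U_I$ is a contraction, $\langle\log|A_I|\rangle=0$. It suffices to consider $\tau$ in an arbitrary unit interval $[a,a+1]$, and $\E$ denotes the integral over this interval. The trace and Hilbert--Schmidt norms of operators are $\|\cdot\|_1$ and $\|\cdot\|_2$. Finally, $\|\psi\|_I=\|\one_I\psi\|$.

\section{Main results}\label{sec:main}

\subsection{Localization for any number of channels}

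\begin{thm}\label{thm:main}
Let $U$ be a walk of finite range satisfying \eqref{refl}, and let $f$ have order $\nu\ge1$. For Lebesgue almost every $\tau$, the walk $U_\tau$ has pure point spectrum and the following holds.
\begin{itemize}
\item[(a)] If $\nu>1$, there is $\gamma>0$, independent of $\tau$, such that every eigenfunction satisfies $\|\psi(x)\|\le C_\psi e^{-\gamma|x|}$, and
\[
\sup_{n\in\Z}\|U_\tau^n(x,y)\|\le C_{\tau,y}\,e^{-\gamma|x|}\qquad\text{for all }x,y\in\Z .
\]
\item[(b)] If $\nu=1$, both bounds hold with $e^{-\gamma|x|}$ replaced by $\exp(-\log^q(2+|x|))$, for every $q>0$ and with constants depending also on $q$.
\end{itemize}
\end{thm}

In particular, for a finitely supported initial state, the velocity considered in \cite{AS} is zero and every moment of the position stays bounded for all time. Bounded moments do not follow from pure point spectrum alone \cite{CFV}. Some values of $\tau$ must be excluded: already for a constant coin and $f(x)=x$, rational and sufficiently Liouville values of $\tau/2\pi$ give continuous spectrum \cite{Ce}. We do not know whether the decay in (b) is exponential for every $U$.

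\subsection{The exact rate for split-step walks}
For the walk \eqref{split} with all $t_j>0$, put
\[
\Lambda(x)=\sum_{\min(0,x)\le j<\max(0,x)}\log(1/t_j).
\]

\begin{thm}\label{thm:rate}
Let $U$ be the walk \eqref{split} with all $t_j>0$. Suppose that $\gamma|x|\le\Lambda(x)\le|x|/\gamma$ for some $\gamma\in(0,1)$ and all large $|x|$. Let $f$ be admissible. For almost every $\tau$, the walk $U_\tau$ has pure point spectrum, and every eigenfunction satisfies
\[
\log\big(|\psi(x)|+|\psi(x+\operatorname{sgn}x)|\big)=-\Lambda(x)+o(|x|).
\]
Moreover, $\sup_n|U_\tau^n(x,y)|\le C_{\tau,y}e^{-c|x|}$, with $c>0$ independent of $\tau$.
\end{thm}

For the walk of \cite{AS} the decay is thus $t^{|x|+o(|x|)}$, for every $t\in(0,1)$ and every admissible profile. Theorem~\ref{thm:rate} does not assume \eqref{refl}.

\subsection{The two steps of the proof of Theorem \ref{thm:main}}

\emph{Step 1: no double resonances.} Call two intervals $I,J$ \emph{separated} if the convex hulls of $f(I)$ and $f(J)$ are at distance at least $1$. By \eqref{Gamma}, for large $n$, an interval in $[-n,n]$ is separated from every interval in $\{|x|\ge\Gamma n\}$.

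\begin{prop}\label{prop:wegner}
Let $U$ be any walk. For almost every $\tau$ and all large $L$, there is no $|\zeta|=1$ for which two separated intervals in $[-L,L]$ are both $(\zeta,L^{-8})$-resonant.
\end{prop}

This is proved in Appendix~\ref{app:wegner}.

\emph{Step 2: walls.} If $\nu>1$, let $\ell$ be a large constant, to be fixed in Section~\ref{sec:wall}. If $\nu=1$, let $\ell=\lfloor\sqrt{\log N}\rfloor$. Put $K=K(N)=\lfloor N/(3\ell+3R)\rfloor$. The right \emph{wall} at scale $N$ is the interval in $[N,2N]$ that starts at $N$ and consists of consecutive pieces
\[
Z_0,\ I_1,\ Z_1,\ \dots,\ I_{2K},\ Z_{2K},\qquad |Z_k|=R,\quad |I_k|=\ell .
\]
The left wall is its mirror image. We call $Z_K$ the \emph{middle} of the wall.

\begin{prop}\label{prop:wall}
Under the assumptions of Theorem~\ref{thm:main}, there are $\beta>0$ and sets $E_N\subset[a,a+1]$, with
\[
|E_N|\le C(\log N)^{-3/2}\quad\text{if }\nu>1,\qquad |E_N|\le C/\log\log\log N\quad\text{if }\nu=1,
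\]
such that the following holds for almost every $\tau$ and all large $N$ with $\tau\notin E_N$. Let $|\zeta|=1$, $d\le1$ and $\log(2/d)\le N^{\beta/4}$. If a wall $\mathcal W$ at scale $N$ is not $(\zeta,d)$-resonant, then
\[
\|\one_{Z_K}G_{\mathcal W}(\zeta)\one_{Z_0\cup Z_{2K}}\|\le e^{-K}.
\]
\end{prop}

This is the main step, and it occupies Sections~\ref{sec:cond} and \ref{sec:wall}. We first show how the theorem follows.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\nu>1$, let $N_j=2^j$. If $\nu=1$, fix $p>\max(2,4/\beta)$ and let $N_{j+1}=\lceil\exp N_j^{1/p}\rceil$, with $N_1$ large. Put $N_j'=2\Gamma N_j$. In both cases $\sum_j(|E_{N_j}|+|E_{N_j'}|)<\infty$. Hence almost every $\tau$ lies in only finitely many of these sets. Fix such a $\tau$ for which both propositions hold.

For large $j$, put $L=3N_{j+1}'$, $d=L^{-8}$ and $K=K(N_j)$. Then $\log(2/d)\le N_j^{\beta/4}$ and $\log L=o(K)$. Let $J_j$ consist of the two intervals that run from the middle of a wall at scale $N_j'$ to the middle of the wall at scale $N_{j+1}'$ on the same side, middles included. The sets $J_j$ cover all but finitely many sites. We claim that every solution of $\zeta U_\tau\psi=\psi$ with $|\zeta|=1$ satisfies
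\begin{equation}\label{alt}
\min\big(\|\psi\|_{[-N_j,N_j]},\ \|\psi\|_{J_j}\big)\le L^{-3}e^{-K/2}\,\|\psi\|_{[-L,L]} .
\end{equation}

By \eqref{poisson} and Proposition~\ref{prop:wall}, the norm of $\psi$ on the middle of a nonresonant wall at scale $N_j$, $N_j'$ or $N_{j+1}'$ is at most $e^{-K}\|\psi\|_{[-L,L]}$. Suppose that the two walls at scale $N_j$, and the interval between their middles, are all nonresonant. Then \eqref{poisson} on that interval gives
\[
\|\psi\|_{[-N_j,N_j]}\le2L^8e^{-K}\|\psi\|_{[-L,L]}.
\]
Otherwise some interval in $[-2N_j,2N_j]$ is resonant. By Proposition~\ref{prop:wegner}, no interval in $\{N_j'\le|x|\le L\}$ is then resonant. The same argument now gives $\|\psi\|_{J_j}\le CL^8e^{-K}\|\psi\|_{[-L,L]}$. This proves \eqref{alt}.

Since $(1+|X|)^{-1}$ is Hilbert--Schmidt, the generalized eigenfunction expansion \cite{Be} applies. It shows that the spectral measures of $U_\tau$ are supported by those $z$ for which $U_\tau\psi=z\psi$ has a solution $\psi\ne0$ with $\|\psi(x)\|\le C(1+|x|)$. For such $\psi$ the right side of \eqref{alt} is $O(e^{-K/2})$, while $\|\psi\|_{[-N_j,N_j]}$ stays away from zero. Hence $\|\psi\|_{J_j}=O(e^{-K/2})$. For $x\in J_j$ we have $K\ge c|x|$ if $\nu>1$, and $K\ge\sqrt{N_j}\ge c\log^{p/2}|x|$ if $\nu=1$. So $\psi$ is an eigenfunction with the stated decay, and the spectrum is pure point.

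Let $(\psi_i)$ be an orthonormal eigenbasis. For $|y|\le N_j$ and all $n$, \eqref{alt} gives
\[
\|\one_{J_j}U_\tau^n\one_{\{y\}}\|\le\sum_i\|\psi_i\|_{J_j}\|\psi_i\|_{[-N_j,N_j]}
\le L^{-3}e^{-K/2}\sum_i\|\psi_i\|^2_{[-L,L]} .
\]
The last sum equals $w(2L+1)$, which proves the dynamical bound. For (b), intersect the sets of full measure over all large integers $p$.
\end{proof}

\section{The transmission through a finite block}\label{sec:cond}

Let $I$ be an interval of length $\ell>R$. Let $Z_-$ and $Z_+$ consist of the $R$ sites immediately to its left and right. The transmission matrices of $I$ are
\[
T_I^\pm(\zeta)=\zeta\,\one_{Z_\pm}U_\tau\, G_I(\zeta)\,\one_IU_\tau\one_{Z_\mp}.
\]
By Lemma~\ref{lem:schur}, they are contractions for $|\zeta|\le1$.

\begin{prop}\label{prop:cond}
Assume \eqref{refl}, and suppose that $\nabla f\ge c_0$ on $I$ or $\nabla f\le-c_0$ on $I$, where $c_0>0$. Then, for $\ell\ge\ell_0$,
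\[
\E\langle\|T_I^\pm\|_2^2\rangle\le\frac{C}{\log\log\ell}.
\]
The constants $C$ and $\ell_0$ depend only on $R,w,\kappa,c_0$.
\end{prop}

All constants in this section have the same dependence. Replacing $(f,\tau)$ by $(-f,-\tau)$ if necessary, we assume that $f$ increases. We label the sites of $I$ by $1,\dots,\ell$, and sums over $c$ run over $1\le c<\ell$.

\subsection{Closing the block and choosing a time scale}
Let $U^0=\one_IU\one_I$. The operator $\one_I-(U^0)^*U^0$ is the sum of two positive operators of norm at most $\kappa^2$, supported on the first $R$ and the last $R$ sites of $I$. Hence $\hat U=U^0|U^0|^{-1}$ is a unitary on $\one_I\mathcal H$ of range $2R$, and its columns agree with those of $U$ away from these sites. Put
\[
Y=e^{i\tau f}\hat U,\qquad Q_k=\frac1k\big(Y^{-k}XY^k-X\big)=\frac1k\sum_{i=0}^{k-1}Y^{-i}Q_1Y^i .
\]
The mean velocity $Q_k$ is self-adjoint, has range at most $Ck$, and satisfies $\|Q_k\|\le C$.

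Let $M=\lfloor(\log\ell)^{1/3}\rfloor$. We claim that there is an integer $s\le\sqrt\ell$ such that
\begin{equation}\label{stable}
\E\|Q_k-Q_s\|_2^2\le C\ell M^{-2}\qquad\text{for }s\le k\le M^4s .
\end{equation}
Indeed, $B\mapsto Y^*BY$ is unitary on the space of $\tau$-dependent matrices with squared norm $\ell^{-1}\E\|B\|_2^2$. Let $\mu$ be the spectral measure of $Q_1$ on $[-\pi,\pi]$; its mass is at most $C$. The vector $Q_k$ corresponds to the multiplier $m_k(\phi)=k^{-1}\sum_{j<k}e^{ij\phi}$, which satisfies
\[
|m_k(\phi)|\le\frac{\pi}{k|\phi|},\qquad |m_k(\phi)-1|\le k|\phi| .
\]
So for $s\le k\le M^4s$ we have $|m_k-m_s|\le2\pi/M$ outside the set $\{M^{-5}<s|\phi|<M\}$. For $s=M^{6j}$, $1\le j\le M^2$, these sets are disjoint. One of them has measure at most $CM^{-2}$, and $M^{6M^2}\le\sqrt\ell$ for large $\ell$. This proves \eqref{stable}.

We fix this $s$ and set $v=\ell^{-1}\E\|Q_s\|_1$.

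\subsection{Transmission is bounded by velocity}

\begin{lem}\label{lem:tv}
We have $\E\langle\|T_I^\pm\|_2^2\rangle\le v+C\ell^{-1/2}$.
\end{lem}

\begin{proof}
By symmetry we consider only $T_I^+$. Put $F=\one_IU_\tau\one_{Z_-}$ and $\varrho=\sum_{j\ge0}U_I^jFF^*(U_I^*)^j$. Since $FF^*\le\one_I-U_IU_I^*$, we have $0\le\varrho\le\one_I$. Also $U_I\varrho U_I^*-\varrho=-FF^*$. By Parseval's identity,
\[
g:=\langle\|T_I^+\|_2^2\rangle=\tr(\one_{Z_+}U_\tau\varrho U_\tau^*)\le Rw .
\]
Let $I'$ be $I$ without its first $R$ sites. Then $\one_{I'}F=0$, so $\tr(\varrho U_\tau^*BU_\tau)=\tr(\varrho B)$ whenever $B=\one_{I'}B\one_{I'}$.

Let $c$ be at distance at least $Cs$ from the ends of $I$, and put $j_c=U_\tau^*P_cU_\tau-P_c$. Then
\[
\tr(\varrho j_c)=\tr\big(P_c(U_\tau\varrho U_\tau^*-\varrho)\big)=g .
\]
For $i\le s$ the operator $U_\tau^{-i}j_cU_\tau^i$ is supported in $I'$ and does not feel the closing of the block. It therefore has the same trace against $\varrho$, and
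\[
\tr\big(\varrho\,(Y^{-s}P_cY^s-P_c)\big)=sg .
\]
For the remaining $O(s)$ cuts this trace is $O(s)$, because $\|[P_c,Y]\|_1\le C$. Summing over $c$, and using $\sum_cP_c=X-1$ on $I$, we get $g\ell\le\|Q_s\|_1+Cs$.
\end{proof}

\subsection{A persistent velocity is carried by open channels}
Let $\eta=(M^3s)^{-1}$ and $\rho=\sqrt{1-\eta}$. For $|\zeta|=1$ define $G=(1-\rho\zeta Y)^{-1}$ and the unitary
\begin{equation}\label{S}
S=(\zeta Y-\rho)G=-\rho+\eta\sum_{k\ge1}\rho^{k-1}\zeta^kY^k .
\end{equation}
It is the scattering matrix of the block when every site is weakly coupled to a reservoir. The commutator $[P_c,S]$ is a multiple of $G[P_c,Y]G$, so its rank is at most $C$. Denote its singular values by $1\ge\sigma_1\ge\sigma_2\ge\cdots$. We write $\operatorname{Av}=\ell^{-1}\sum_c\E\langle\,\cdot\,\rangle$.

\begin{lem}\label{lem:open}
We have
\[
\operatorname{Av}\sum_i\sigma_i\le v+CM^{-1},\qquad \operatorname{Av}\sum_i\sigma_i^2\ge v-CM^{-1/2}.
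\]
\end{lem}

\begin{proof}
\emph{The upper bound.} We smooth $P_c$ in space and in time by setting
\[
\chi_c(x)=\min\Big(1,\frac{(x-c)_+}{Ms}\Big),\qquad\tilde\chi_c=\frac1s\sum_{k=0}^{s-1}Y^{-k}\chi_cY^k .
\]
Let $J_c=Y^*\tilde\chi_cY-\tilde\chi_c=s^{-1}(Y^{-s}\chi_cY^s-\chi_c)$. Expanding \eqref{S} gives the identity
\[
S^*\tilde\chi_cS-\tilde\chi_c=\eta\,G^*J_cG .
\]
Since $\|G^*J_cG\|_1\le\tr(G^*|J_c|G)$ and $\eta\langle GG^*\rangle=1$, we obtain $\langle\|[\tilde\chi_c,S]\|_1\rangle\le\|J_c\|_1$.

Let $\omega_c=(c,c+Ms]\cap I$. The operator $J_c-(Ms)^{-1}\one_{\omega_c}Q_s\one_{\omega_c}$ has norm at most $C/(Ms)$. Its nonzero columns lie within $Cs$ of the ends of $\omega_c$. Hence its trace norm is at most $C/M$. The windows $\omega_c$ form at most $Ms$ families of disjoint intervals, and passing to a block diagonal part does not increase the trace norm. Therefore
\[
\sum_c\|J_c\|_1\le\|Q_s\|_1+C\ell/M .
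\]

The difference $B_c=P_c-\tilde\chi_c$ is supported within $CMs$ of $c$, so $\|B_c\|_2^2\le CMs$. By \eqref{S},
\[
\langle\|[B_c,S]\|_2^2\rangle\le4\eta\|B_c\|_2^2\le CM^{-2}.
\]
Finally, $\|[P_c,S]\|_1$ is the trace of $[P_c,S]$ against a partial isometry of bounded rank. Thus
\[
\|[P_c,S]\|_1\le\|[\tilde\chi_c,S]\|_1+C\|[B_c,S]\|_2 ,
\]
and the upper bound follows.

\emph{The lower bound.} For a matrix $B$ put
\[
\mathcal D(B)=\sum_c\|[P_c,B]\|_2^2=\sum_{x,y}|x-y|\,\|B(x,y)\|_2^2 .
\]
By \eqref{S},
\begin{equation}\label{mix}
\sum_c\Big\langle\sum_i\sigma_i^2\Big\rangle=\sum_{k\ge1}\pi_k\frac{\mathcal D(Y^k)}k,\qquad\pi_k=\eta^2k(1-\eta)^{k-1}.
\end{equation}
The weights $\pi_k$ sum to one. Those with $k\notin[M^2s,M^4s]$ sum to at most $C/M$.

Let $H=h(Q_s)$, where $h(u)=\max(-1,\min(1,\sqrt M\,u))$. Then $\tr(HQ_s)\ge\|Q_s\|_1-w\ell M^{-1/2}$. In an eigenbasis of $Q_s$ one sees that $\|[P_c,H]\|_2\le\sqrt M\|[P_c,Q_s]\|_2$. Hence $\mathcal D(H)\le CMs\ell$. We also have $\mathcal D(Y^k)\le Ck\ell$ and $\mathcal D(Y^kH)^{1/2}\le\mathcal D(Y^k)^{1/2}+\mathcal D(H)^{1/2}$. The Cauchy--Schwarz inequality now gives
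\[
k\tr(HQ_k)=\tr\big((Y^kH)^*[X,Y^k]\big)\le\mathcal D(Y^kH)^{1/2}\mathcal D(Y^k)^{1/2}\le\mathcal D(Y^k)+C\ell\sqrt{kMs}.
\]
For $M^2s\le k\le M^4s$, this and \eqref{stable} yield
\[
\frac{\E\,\mathcal D(Y^k)}{k\ell}\ge v-CM^{-1/2}.
\]
Inserting this into \eqref{mix} completes the proof.
\end{proof}

\subsection{The field prevents channels from being fully open}
So far the form of the field has played no role. It enters in the next lemma.

\begin{lem}\label{lem:jensen}
If $c$ is at distance more than $3R$ from the ends of $I$, then
\[
\E\Big\langle\log\frac1{1-\sigma_1^2}\Big\rangle\le C .
\]
\end{lem}

\begin{proof}
Write $P=P_c$ and $P'=1-P$. Let $S_0$ be the compression of $S$ to the range of $P'$. Since $S$ is a unitary matrix, the smallest singular value of $S_0$ is $\sqrt{1-\sigma_1^2}$. Hence $|\det S_0|^2\le1-\sigma_1^2$.

The mean over $\zeta$ is unchanged if we subtract a constant from $f$. We may therefore assume that $f(c)=-f(c+1)$. Put $\Omega=\zeta e^{i\tau f}$ and
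\[
\Phi(\tau,\zeta)=\det\big[P'(\hat U-\rho\Omega^{-1})+P(1-\rho\Omega\hat U)\big].
\]
We have $\det S_0=\det(P'S+P)$ and
\[
P'S+P=\big[P'(\Omega\hat U-\rho)+P(1-\rho\Omega\hat U)\big]G .
\]
For real $\tau$, factoring $\Omega$ out of the rows in the range of $P'$ gives $|\Phi|=|\det S_0|\,|\det(1-\rho\zeta Y)|$. Consequently
\[
\varphi(\tau):=\langle\log|\Phi(\tau,\cdot)|\rangle=\langle\log|\det S_0|\rangle\le0\qquad(\tau\in\R).
\]

Now $f<0$ to the left of the cut and $f>0$ to the right. So both $P'\Omega^{-1}$ and $P\Omega$ decay as $\operatorname{Im}\tau\to+\infty$, and $\Phi$ is bounded and analytic in the upper half-plane. At $\tau=a+iy$ we have $\Phi=\det(B-B')$, where $B=P'\hat U+P$ and
\[
\|B'\|_1\le w\sum_{x\in I}e^{-y|f(x)|}\le\frac{2w\,e^{-c_0y/2}}{1-e^{-c_0y}} .
\]
The matrix $B$ is block triangular. Its nontrivial diagonal block $B_0=P'\hat UP'$ satisfies $B_0^*B_0=P'-B_1^*B_1$, where $B_1=P\hat UP'=PUP'$ has norm at most $\kappa$ and rank at most $Rw$. Thus $|\det B|\ge(1-\kappa^2)^{Rw/2}$ and $\|B^{-1}\|\le C$.

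Choose $y$, depending only on $R,w,\kappa,c_0$, so that $\|B^{-1}B'\|_1\le1/2$. Then $\varphi(a+iy)\ge-C$. By subharmonicity, $\varphi(a+iy)$ is at most the Poisson integral of $\varphi|_\R$. Since $\varphi\le0$ on $\R$, and the Poisson kernel is bounded below on $[a,a+1]$, it follows that $\E\varphi\ge-C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cond}]
Lemma~\ref{lem:open} gives $\operatorname{Av}\sum_i\sigma_i(1-\sigma_i)\le CM^{-1/2}$. Since the rank is bounded,
\[
\sum_i\sigma_i^2\le M^{1/4}\sum_i\sigma_i(1-\sigma_i)+C\,\one\{\sigma_1>1-M^{-1/4}\}.
\]
By Lemma~\ref{lem:jensen} and Markov's inequality, the average of the indicator is at most $C/\log M+C/\ell$. The lower bound in Lemma~\ref{lem:open} now gives $v\le C/\log M$. Apply Lemma~\ref{lem:tv}.
\end{proof}

\section{A proof of Proposition \ref{prop:wall}}\label{sec:wall}

Proposition~\ref{prop:cond} is an average over $\zeta$, whereas a wall has to work for every $\zeta$. We bridge this gap by summing over many blocks. We treat the left half of the right wall. The other three halves are handled in the same way, and $E_N$ is the union of the four exceptional sets.

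Put $\Theta=2Rw\log5+4$, $\epsilon=e^{-\Theta}/2$ and $D=w\ell$. For $1\le k\le K$ let $x_k$ be the first site of $I_k$, write $A_k=A_{I_k}$ and $T_k=T_{I_k}^+$, and set
\[
u_k(\zeta;\tau)=\log\big(\|A_kT_k\|+\epsilon|A_k|\big).
\]
Both $A_k$ and $A_kT_k$ are polynomials in $\zeta$ of degree at most $D$. So $u_k$ is subharmonic on $\C$, and $u_k\le D\log|\zeta|+O(1)$ at infinity. On the circle $u_k\le C\ell$ and $\langle u_k\rangle\ge\log\epsilon$. Hence $\langle|u_k|\rangle\le C\ell$.

\subsection{A bound that is uniform in the quasi-energy}

\begin{lem}\label{lem:sum}
Outside a set of $\tau$ whose measure satisfies the bound in Proposition~\ref{prop:wall},
\[
\max_{|\zeta|=1}\sum_{k=1}^Ku_k(\zeta;\tau)\le-(\Theta-2)K .
\]
\end{lem}

\begin{proof}
We begin with two elementary estimates.

\emph{Continuity.} Multiplying all phases on $I_k$ by one unimodular number merely rotates $\zeta$ in $u_k$. If instead each phase is changed by at most $\delta$, and $\tilde u_k$ is the resulting function, then
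\begin{equation}\label{cont}
\langle|u_k-\tilde u_k|\rangle\le C\ell\,\delta^{1/(2D)} .
\end{equation}
Indeed, the argument of the logarithm changes by at most $\delta'=e^{C\ell}\delta$. Using $\log(1+z)\le2Dz^{1/(2D)}$, we get
\[
|u_k-\tilde u_k|\le2D(\delta'/\epsilon)^{1/(2D)}\big(|A_k|^{-1/(2D)}+|\tilde A_k|^{-1/(2D)}\big).
\]
H\"older's inequality, applied to the $D$ linear factors, gives $\langle|A_k|^{-1/(2D)}\rangle\le\sup_{|\mu|\le1}\langle|1-\mu\zeta|^{-1/2}\rangle\le C$. The same holds for $\tilde A_k$, and \eqref{cont} follows.

\emph{Almost orthogonality.} Suppose that $|c_k|\le C\ell$ and $h_0|\omega_k-\omega_{k'}|\ge c|k-k'|N^{-\sigma}$, where $0<\sigma<1$. Then for every integer $m\ne0$ and large $N$,
\begin{equation}\label{orth}
\frac1{h_0}\int_0^{h_0}\Big|\sum_kc_ke^{imh\omega_k}\Big|\,dh\le KN^{-(1-\sigma)/3}.
\end{equation}
This follows by expanding the square, whose mean is at most
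\[
C\ell^2\sum_{k,k'}\min\big(1,N^\sigma/|k-k'|\big)\le C\ell^2KN^\sigma\log N .
\]

\emph{The oscillating part.} Let $\hat u_k(m;\tau)=\langle\zeta^{-m}u_k\rangle$ and $u=\sum_ku_k$. Put $r=1-(\log N)^{-2}$. The maximum of $u$ on $|\zeta|=1$ is at most its maximum on $|\zeta|=1/r$. Outside the unit disc, $u-KD\log|\zeta|$ is at most the Poisson integral of $u$. Hence
\begin{equation}\label{osc}
0\le\max_{|\zeta|=1}u-\langle u\rangle\le KD\log\frac1r+\sum_{m\ne0}r^{|m|}\Big|\sum_k\hat u_k(m;\tau)\Big| .
\end{equation}
Let $0\le h\le h_0=N^{1/2-\nu}$. On $I_k$ we have $hf(x)=hf(x_k)+O(\ell N^{-1/2})$. Since $\ell\le\sqrt{\log N}$, \eqref{cont} gives
\[
\hat u_k(m;\tau+h)=e^{imhf(x_k)}\hat u_k(m;\tau)+O\big(e^{-c\sqrt{\log N}}\big),
\]
uniformly in $m$. Cover $[a,a+1]$ by intervals of length $h_0$, and on each of them apply \eqref{orth} with $\omega_k=f(x_k)$ and $\sigma=1/2$. We obtain
\[
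\E\Big|\sum_k\hat u_k(m;\tau)\Big|\le CKe^{-c\sqrt{\log N}} .
\]
So the right side of \eqref{osc} has integral at most $CK(\log N)^{-3/2}$. It is therefore at most $K$ outside a set of measure $C(\log N)^{-3/2}$.

\emph{The mean.} It remains to show that $\sum_k\gamma_k(\tau)\le-(\Theta-1)K$ outside a small set, where
\begin{equation}\label{gam}
\gamma_k(\tau)=\langle u_k\rangle=\langle\log(\|T_k\|+\epsilon)\rangle\le\log\big(\epsilon+\langle\|T_k\|^2\rangle^{1/2}\big).
\end{equation}

Let $\nu=1$. By Proposition~\ref{prop:cond} and Markov's inequality, $K^{-1}\sum_k\langle\|T_k\|^2\rangle\le\epsilon^2$ outside a set of measure $C/\log\log\ell$. Off this set, concavity gives $\sum_k\gamma_k\le K\log(2\epsilon)=-\Theta K$.

Let $\nu>1$. Denote by $\gamma_k(\tau,\alpha)$ the quantity \eqref{gam} for the walk $e^{i\alpha X}U_\tau$. It is $2\pi$-periodic in $\alpha$. The walk $U_\tau$ satisfies \eqref{refl} with the same $\kappa$, so we can apply Proposition~\ref{prop:cond} to $U_\tau$ and the profile $2\pi x$. We now fix $\ell$ so large that the resulting bound is at most $\epsilon^2$. Then, for every $\tau$ and $k$, the mean of $\gamma_k(\tau,\alpha)$ over $\alpha$ is at most $-\Theta$.

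By \eqref{cont}, these functions of $\alpha$ have a modulus of continuity independent of $k$, $\tau$ and $N$. Their Fej\'er means of a fixed degree $m_0$ therefore approximate them uniformly within $1/4$.

Put $\sigma=\max(1/2,2-\nu)<1$ and $h_0=N^{2-\nu-\sigma}\le1$. For $0\le h\le h_0$ and $x\in I_k$,
\[
hf(x)=hf(x_k)+h\nabla f(x_k)(x-x_k)+O(N^{-\sigma}).
\]
Thus $\gamma_k(\tau+h)=\gamma_k(\tau,h\nabla f(x_k))+o(1)$, and for large $N$
\[
\sum_k\gamma_k(\tau+h)\le-\Theta K+\frac K2+\sum_{0<|m|\le m_0}\Big|\sum_kc_{k,m}(\tau)e^{imh\nabla f(x_k)}\Big|,
\]
with bounded coefficients $c_{k,m}$. The assumption on $\nabla^2f$ allows us to use \eqref{orth} with $\omega_k=\nabla f(x_k)$. The last sum is then at most $K/2$, except for a fraction $CN^{-(1-\sigma)/3}$ of the values of $h$. Covering $[a,a+1]$ by intervals of length $h_0$ finishes the proof.
\end{proof}

\subsection{Putting the blocks in series}
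Let $I'$ be the part of the wall $\mathcal W$ to the right of $Z_K$. We eliminate $I_1,\dots,I_K$ and $I'$ by Lemma~\ref{lem:schur}. This leaves a contraction $\mathcal U(\zeta)$ on $Z_0\cup\dots\cup Z_K$, which is block tridiagonal with subdiagonal blocks $T_k$. With $B=1-\zeta\mathcal U$,
\[
A_{\mathcal W}=A_{I'}\det B\prod_{k=1}^KA_k,\qquad\one_{Z_K}G_{\mathcal W}\one_{Z_0}=(B^{-1})_{K,0}.
\]

Put $\epsilon_k=\|T_k\|+\epsilon\le2$. Let $\Xi$ act on $Z_k$ as the scalar $\epsilon_1\cdots\epsilon_k$, and on $Z_0$ as $1$. In $\tilde B=\Xi^{-1}B\,\Xi$, the subdiagonal blocks have norm at most $1$ and the other blocks have norm at most $2$. So $\|\tilde B\|\le5$, and hence $|\det\tilde B|\,\|\tilde B^{-1}\|\le5^{Rw(K+1)}$. Since $(B^{-1})_{K,0}=\epsilon_1\cdots\epsilon_K(\tilde B^{-1})_{K,0}$, Lemma~\ref{lem:sum} gives
\[
|A_{\mathcal W}|\,\|\one_{Z_K}G_{\mathcal W}\one_{Z_0}\|\le5^{Rw(K+1)}|A_{I'}|\exp\sum_ku_k\le e^{-2K}|A_{I'}| .
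\]
The finitely many $\zeta$ at which a determinant used in the elimination vanishes are covered by continuity.

By Lemma~\ref{lem:upper}, $\log|A_{I'}|\le(2N)^{1-\beta}$. By Lemma~\ref{lem:lower} and nonresonance, $\log|A_{\mathcal W}|\ge-CN^{1-\beta/4}$. Both bounds are $o(K)$. Adding the same estimate for the other half of the wall proves Proposition~\ref{prop:wall}.\qed

\section{A proof of Theorem \ref{thm:rate}}\label{sec:rate}

Fix $\tau$ for which Proposition~\ref{prop:wegner} and Lemmas~\ref{lem:upper} and \ref{lem:lower} hold. For $|\zeta|=1$, the equation $\zeta U_\tau\psi=\psi$ is equivalent to $\mathcal J\psi=0$, where
\[
\mathcal J=\tilde V-\zeta W,\qquad\tilde V=V^*e^{-i\tau f}.
\]
The matrix $\mathcal J$ is tridiagonal, with $|\mathcal J(j,j+1)|=|\mathcal J(j+1,j)|=t_j$. Let $\Delta_I$ be the determinant of its compression to $I$, with $\Delta_\emptyset=1$.

Call $I$ \emph{aligned} if it is a union of blocks of $V$. In that case $|\Delta_I|=|A_I|$. A general interval is $I=I^\circ\cup Z$, with $I^\circ$ aligned and maximal, and $|Z|\le2$. The Schur complement on $Z$ is $\one_Z\tilde V\one_Z-\zeta\mathcal U$, where $\mathcal U$ is obtained by applying Lemma~\ref{lem:schur} to the contraction $(\one_Z+\one_{I^\circ}\tilde V^*)\one_IW\one_I$. Hence $|\Delta_I|\le4|A_{I^\circ}|$. By Lemma~\ref{lem:upper}, for large $L$,
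\begin{equation}\label{Delta}
|\Delta_I|\le4\exp(L^{1-\beta})\qquad\text{for all }I\subset[-L,L].
\end{equation}
For $m\le x\le n$, Cramer's rule gives
\begin{equation}\label{cramer}
\Delta_{[m,n]}\psi(x)=\pm\Delta_{[x+1,n]}\,\psi(m-1)\prod_{j=m-1}^{x-1}\mathcal J(j+1,j)\ \pm\ \Delta_{[m,x-1]}\,\psi(n+1)\prod_{j=x}^n\mathcal J(j,j+1).
\end{equation}

We consider $x\to+\infty$; the other direction is symmetric. Fix $0<\epsilon<\gamma^2/4$ and put $L=\lceil3x/\gamma^2\rceil$. Choose aligned intervals as follows:
\begin{itemize}
\item $I=[m,n]$, with $m\ge\epsilon x$ minimal and $n\ge2x/\gamma^2$ minimal, so that $\Lambda(n+1)\ge2\Lambda(x)$;
\item $I_0$, the largest aligned interval in $[-\epsilon x/\Gamma,\epsilon x/\Gamma]$.
\end{itemize}
These intervals are separated, so one of them is not $(\zeta,L^{-8})$-resonant. By Lemma~\ref{lem:lower}, its determinant has modulus at least $e^{-o(x)}$. Fix a site $y$. By \eqref{Delta} and \eqref{cramer}, at least one of the bounds
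\begin{align}
|\psi(x)|&\le\exp\big(-\Lambda(x)+\epsilon x/\gamma+o(x)\big)\,\|\psi\|_{[-L,L]},\label{far}\\
|\psi(y)|&\le\exp\big(-\gamma\epsilon x/\Gamma+o(x)\big)\,\|\psi\|_{[-L,L]}\label{near}
\end{align}
holds. The error terms are uniform in $\zeta$ and $\psi$.

Let $\psi\neq0$ be a polynomially bounded solution, and choose $y$ with $\psi(y)\ne0$. Then \eqref{near} fails for large $x$, so \eqref{far} holds. As in Section~\ref{sec:main}, the spectrum is therefore pure point. Since $\epsilon$ is arbitrary, $\log|\psi(x)|\le-\Lambda(x)+o(x)$. The same bound holds for $\psi(x+1)$, because $\Lambda(x+1)\ge\Lambda(x)$.

For the lower bound, use \eqref{cramer} with $m=y+1$ and $n=x$. Together with \eqref{Delta}, it gives
\[
|\psi(y)|\prod_{j=y}^{x-1}t_j\le e^{o(x)}\big(|\psi(x)|+|\psi(x+1)|\big).
\]

Finally, fix $\epsilon$ and let $y$ be arbitrary. For large $x$, \eqref{far} and \eqref{near} show that every eigenfunction satisfies $|\psi(x)\psi(y)|\le e^{-2cx}\|\psi\|^2_{[-L,L]}$, with $c=c(\gamma,\Gamma,\epsilon)>0$. Summing over an orthonormal eigenbasis gives $\sup_n|U_\tau^n(x,y)|\le(2L+1)e^{-2cx}$.\qed

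\appendix
\section{Auxiliary lemmas}

In this appendix $U$ is any walk of range $R$, and $f$ is admissible.

\begin{lem}\label{lem:schur}
Let $F=\left(\begin{smallmatrix}F_{11}&F_{12}\\F_{21}&F_{22}\end{smallmatrix}\right)$ be a contraction on a finite-dimensional space. For $|\zeta|<1$, the matrix
\[
\mathcal U(\zeta)=F_{11}+\zeta F_{12}(1-\zeta F_{22})^{-1}F_{21}
\]
is a contraction, and so it extends continuously to $|\zeta|\le1$. Moreover,
\[
\det(1-\zeta F)=\det(1-\zeta F_{22})\det(1-\zeta\mathcal U),\qquad\big((1-\zeta F)^{-1}\big)_{11}=(1-\zeta\mathcal U)^{-1}.
\]
In particular, if $I_1,\dots,I_k\subset I$ are at mutual distance greater than $R$, then for $|\zeta|=1$
\begin{equation}\label{submult}
|A_I|\le2^{w|I\setminus\bigcup_jI_j|}\prod_j|A_{I_j}| .
\end{equation}
\end{lem}

\begin{proof}
Given $\xi$, put $\xi'=(1-\zeta F_{22})^{-1}F_{21}\xi$. Then $F(\xi,\zeta\xi')=(\mathcal U\xi,\xi')$. Thus $\|\mathcal U\xi\|^2+\|\xi'\|^2\le\|\xi\|^2+|\zeta|^2\|\xi'\|^2$, and $\mathcal U$ is a contraction. Being rational and bounded, it has no poles on the circle. The two identities are the Schur complement formulas, and \eqref{submult} follows from the first.
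\end{proof}

The next two proofs use the identity
\begin{equation}\label{ident}
|1-r\mu|^2=r|1-\mu|^2+(1-r)(1-r|\mu|^2).
\end{equation}

\begin{lem}\label{lem:upper}
Let $\beta=b/10$. For almost every $\tau$ and all large $N$, we have $\log|A_I(\zeta)|\le N^{1-\beta}$ for all intervals $I\subset[-N,N]$ and all $|\zeta|=1$.
\end{lem}

\begin{proof}
Omit a fixed neighborhood of the origin. Fill the rest of $[-N,N]$, as far as possible, with blocks $I_k$ of length $\ell=\lceil N^{1-b/2}\rceil$, leaving gaps of $R$ sites. For large $N$, two blocks on the same side are separated unless they are neighbors. Group the blocks on each side into runs of $n=\lceil N^{b/4}\rceil$ consecutive blocks.

For a run $\mathcal R$, put $y_{\mathcal R}=\max_{|\zeta|=1}\sum_{k\in\mathcal R}\log|A_{I_k}|$. This is nonnegative, because the sum has mean zero. Applying \eqref{submult} to the runs contained in $I$ gives
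\[
\log|A_I|\le\sum_{\mathcal R}y_{\mathcal R}+CN^{1-b/4}.
\]
Let $r=1-1/N$. By \eqref{ident}, $\log|A_{I_k}(\zeta)|\le\log|A_{I_k}(r\zeta)|+C\ell/N$. Expanding the logarithm, we get
\[
y_{\mathcal R}\le C+\sum_{m\ge1}\frac{r^m}m\Big|\sum_{k\in\mathcal R}\tr U_{I_k}^m\Big| .
\]

As a function of $\tau$, the trace $\tr U_{I_k}^m$ is bounded by $w\ell$. It is an exponential sum whose frequencies lie in $m$ times the convex hull of $f(I_k)$. Choose an integrable weight $\chi\ge0$, with $\chi\ge1$ on $[a,a+1]$, whose Fourier transform vanishes outside $(-1,1)$. The traces for separated blocks are orthogonal in $L^2(\chi\,d\tau)$. Hence $\E|\sum_{k\in\mathcal R}\tr U_{I_k}^m|\le C\ell\sqrt n$.

There are at most $CN/(n\ell)$ runs, so $\E\sum_{\mathcal R}y_{\mathcal R}\le CN^{1-b/8}\log N$. By Markov's inequality and the Borel--Cantelli lemma, for almost every $\tau$ we have $\sum_{\mathcal R}y_{\mathcal R}\le N^{1-b/9}$ for all large dyadic $N$. For general $N$, pass to the next dyadic integer.
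\end{proof}

\begin{lem}\label{lem:lower}
Let $\tau$ and $N$ be as in Lemma~\ref{lem:upper}. If $I\subset[-N,N]$ is not $(\zeta,d)$-resonant, where $d\le1$, then
\[
\log|A_I(\zeta)|\ge-CN^{1-\beta/2}\log(2/d).
\]
\end{lem}

\begin{proof}
Write $A_I(z\zeta)=\prod_{i=1}^n(1-z\mu_i)$ with $n=w(2N+1)$, allowing $\mu_i=0$. Then $|\mu_i|\le1$ and $|1-\mu_i|\ge d$. Put $H=N^{1-\beta}$, $\delta=\sqrt{H/n}$ and $r=1-\delta$.

The function $H-\log|A_I|$ is nonnegative and harmonic in the disc, and equals $H$ at the origin. Its Poisson representation gives
\[
\log|A_I(r\zeta)|\ge-2H/\delta,\qquad\big|\partial_r\log|A_I(r\zeta)|\big|\le2H/\delta^2 .
\]
Put $q_i=\delta(1-r|\mu_i|^2)/|1-r\mu_i|^2$. Then
\[
\sum_iq_i\le\delta\sum_i\operatorname{Re}\frac{1+r\mu_i}{1-r\mu_i}=\delta\big(n-2r\,\partial_r\log|A_I(r\zeta)|\big)\le5\sqrt{nH}.
\]
By \eqref{ident}, the ratio $|1-\mu_i|^2/|1-r\mu_i|^2$ is at least $\max(1-q_i,d^2/4)$. Treating the cases $q_i\le1/2$ and $q_i>1/2$ separately, we see that its logarithm is at least $-2q_i\log(4/d^2)$. Summing over $i$ gives
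\[
\log|A_I(\zeta)|\ge-2\sqrt{nH}-5\sqrt{nH}\log(4/d^2).\qedhere
\]
\end{proof}

\section{A proof of Proposition \ref{prop:wegner}}\label{app:wegner}

Let $I$ and $J$ be separated, say $\min_Jf\ge1+\max_If$, and let $0<d<1$. Consider
\[
F(\tau)=U_J\otimes\overline{U_I}=e^{i\tau(f\otimes1-1\otimes f)}F(0).
\]
The right side extends analytically to $\operatorname{Im}\tau>0$, where $\|F(\tau)\|\le e^{-\operatorname{Im}\tau}$. With $r=1-d$, the function
\[
h(\tau)=\operatorname{Re}\tr\big[(1+rF)(1-rF)^{-1}\big]
\]
is bounded, nonnegative and harmonic in the upper half-plane. It satisfies $h(a+i)\le3w^2|I||J|$. By the Poisson formula, $\E h\le6\pi w^2|I||J|$.

Suppose that $\tau$ is real and that both intervals are $(\zeta,d)$-resonant for some $|\zeta|=1$. Choose unit vectors $\xi_I,\xi_J$ with $\|(1-\zeta U_I)\xi_I\|\le d$ and $\|(1-\zeta U_J)\xi_J\|\le d$. The unit vector $\xi=\xi_J\otimes\overline{\xi_I}$ then satisfies $\|(1-rF)\xi\|\le3d$. The real part of $(1+rF)(1-rF)^{-1}$ is a nonnegative operator. Testing it on $(1-rF)\xi$ gives
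\[
h(\tau)\ge\frac{1-r^2\|F\xi\|^2}{\|(1-rF)\xi\|^2}\ge\frac1{9d}.
\]
So the set of such $\tau\in[a,a+1]$ has measure at most $54\pi w^2|I||J|\,d$.

There are $O(L^4)$ pairs of intervals in $[-L,L]$. With $d=L^{-8}$, the total excluded measure is $O(L^{-2})$. The Borel--Cantelli lemma completes the proof.\qed

\end{document}
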